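\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thm0}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\rk}{\operatorname{rank}}

\title[Special subvarieties in orthogonal Shimura varieties]{A short proof of the M\"uller-Stach--Zuo characterization of special subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
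Let $Y$ be a subvariety of a compactified orthogonal Shimura variety which is swept out by deformations of a cycle of special curves satisfying Hirzebruch--H\"ofer proportionality. M\"uller-Stach and Zuo found three conditions, each of which forces $Y$ to be special. We give a short proof of their theorem. All three cases reduce to one equality of intersection numbers on a single curve through a Hodge generic point.
\end{abstract}

\maketitle

\section*{Introduction}

The main theorem of \cite{mz} recognizes a special subvariety of an orthogonal Shimura variety from finitely many special curves on it. The purpose of this note is to prove that theorem more simply. We begin with the setting of \cite{mz}.

\subsection*{Notation}
Let $A_g$ be the moduli space of principally polarized abelian varieties with a level structure of level at least $3$, and let $\V$ be its variation of Hodge structures of weight one. Let $\overline A_g$ be a smooth toroidal compactification with normal crossing boundary $S$. For $Z\subset\overline A_g$ put $Z^0=Z\cap A_g$ and $S_Z=Z\cap S$. As in \cite{mz}, the projective subvarieties called $M$, $Y$, $Z$, $C$, $C_i$ are smooth, irreducible and transverse to $S$. We abbreviate
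$$
T_Z:=T_Z(-\log S_Z),\qquad K_Z:=\omega_Z(S_Z),\qquad N_{C/Y}:=T_Y|_C/T_C .
$$
By transversality, the inclusions between these logarithmic tangent bundles are inclusions of subbundles.

Let $(V,Q)$ be a real quadratic space of signature $(2,n)$, and let $D$ be one of the two components of
$$
\{[\ell]\in\PP(V_\C)\ :\ Q(\ell,\ell)=0,\ Q(\ell,\bar\ell)>0\}.
$$
Let $M\subset \overline A_g$ be a toroidal compactification of a Shimura subvariety $M^0=\Gamma\backslash D\subset A_g$ of type $SO(2,n)$. The $\Q$-group $G_M\subset GSp_{2g}$ defining $M^0$ acts on $D$ through $G_{M,\R}\to SO(V)$; for the Kuga--Satake embedding it is a group of spinor similitudes. The group $\Gamma\subset G_M(\Q)$ is torsion free and acts freely on $D$.

The representation $V$ gives a variation of Hodge structures $\V'$ of weight two on $M^0$, with unipotent local monodromies. Let $(E^{2,0}\oplus E^{1,1}\oplus E^{0,2},\theta)$ be its logarithmic Higgs bundle $E$ on $M$, and put $L=E^{2,0}$. The form $Q$ extends to a perfect pairing on $E$, for which $\theta$ is skew and $E^{0,2}=L^{-1}$. Moreover $\theta$ identifies $T_M\otimes L$ with $E^{1,1}$; see \cite{mum} and \cite[Sect.~1]{mvz}. The \emph{Griffiths--Yukawa coupling} is the symmetric form
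$$
q:S^2T_M\longrightarrow L^{-2},\qquad q(\xi,\xi')=\theta_\xi\theta_{\xi'}|_L .
$$
It corresponds to $-Q$ on $E^{1,1}$. We write $q_Z$ for its restriction to $T_Z$.

For $y\in Y\subset M$ let $W_y\subset E^{1,1}_y$ be the common kernel of the $\theta_\xi$ with $\xi\in T_{Y,y}$. Equivalently, $W_y$ is the $Q$-orthogonal of $(T_Y\otimes L)_y$. Its real vectors form the space $W_{y,\R}$, on which $Q$ is negative definite.

Finally, consider a $d$-dimensional special subvariety which is the image of $D\cap\PP(F)$ for a subspace $F\subset V_\C$. It is of \emph{orthogonal type} if $F$ is defined over $\R$ and has signature $(2,d)$. Then $D\cap\PP(F)$ is the symmetric domain of $SO(2,d)$. It is of \emph{unitary type} if $F$ is $Q$-isotropic and $Q(v,\bar v)$ has signature $(1,d)$ on $F$. Then $D\cap\PP(F)$ is a $d$-dimensional ball.

\subsection*{Previous and new results}
M\"uller-Stach, Viehweg and Zuo \cite{mvz} characterized special subvarieties of $M^0$ by finitely many special divisors satisfying Hirzebruch--H\"ofer proportionality (HHP). In \cite{mz} the divisors were replaced by curves. Condition (HHP) and the notion of smoothing are recalled in Definitions \ref{defHHP} and \ref{defsmooth}.

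\begin{thm0}[Thm.~3.6 in \cite{mz}]
Suppose that $Y\subset M$ can be covered by a smoothing of a cycle $\sum a_iC_i$ of compactified special curves satisfying (HHP).
\begin{enumerate}
\item[(a)] If $W_{y_0}=W_{y_0,\R}\otimes\C$ at some point $y_0\in C_1$, then $Y^0$ is special of orthogonal type.
\item[(b)] If $q_{C_i}\neq0$ for every $i$, then $Y^0$ is special of orthogonal type.
\item[(c)] If $q_Y=0$, then $Y^0$ is special of unitary type.
\end{enumerate}
\end{thm0}

The proof in \cite{mz} splits the normal bundles $N_{C_i/Y}$, decomposes a thickened Higgs field by slopes, and transports real Hodge tensors along the cycle. It then passes from a curve to $Y$, using the classification in \cite{sz} and a lemma on Zariski dense representations of fibred varieties. It ends with total geodesy and rigidity. Mohajer, M\"uller-Stach and Zuo \cite{mmz} extended this method to Mumford--Tate varieties. They keep the splitting and the parallel transport, and they assume big monodromy and a dimension bound.

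We replace these steps by the following three, where $d=\dim Y$.
\begin{enumerate}
\item[1.] A count of ranks in one tangent space shows that (HHP) is the equation $K_Y\cdot C=d\,L\cdot C$ or the equation $K_Y\cdot C=(d+1)\,L\cdot C$ (Proposition~\ref{propHHP}).
\item[2.] If $d\ge 2$ and the appropriate equation holds on one curve through a Hodge generic point, then $Y^0$ is special (Proposition~\ref{onecurve}).
\item[3.] Each of (a), (b), (c) puts all the $C_i$ into the appropriate case (Lemma~\ref{cycle}). For (a) we use the discriminant of $q_Y$.
\end{enumerate}
Beyond the basic theory of Shimura varieties, we use two general results: Simpson's theorem on curves, and the normality of monodromy due to Deligne and Andr\'e. No lemma of \cite{mz} or \cite{mmz} is used, nor any uniformization or rigidity theorem.

\subsection*{Acknowledgements}
Several ideas are borrowed. The Higgs subbundle generated by $L$, and the transfer of its degree from the cycle to a smooth curve, occur in \cite{mz} in the second proof of (b) and in the proof of (c). The statement of Lemma~\ref{types} is essentially part of \cite[Lemma~1.5]{mvz}. Splitting the generic Mumford--Tate group into the monodromy group and a complement is the method of Moonen \cite{moonen}. Lemma~\ref{ideal} is an elementary form of a phenomenon known from \cite{zarhin} and \cite{sz}. Characterizations by Arakelov type equalities go back to Viehweg and Zuo \cite{vz}; for bases of higher dimension see \cite{movz} and \cite{cgt}.

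\section{Basic Setup}

A point $x=[\ell]\in D$, normalized by $Q(\ell,\bar\ell)=1$, gives the Hodge decomposition $V_\C=\C\ell\oplus E^{1,1}_x\oplus\C\bar\ell$. We use it to identify $E|_{M^0}$ with the flat bundle of $\V'_\C$ as a $C^\infty$ bundle.

The point $x$ also decomposes $\fm=\operatorname{Lie}(G_M)_\C$ as $\fm^-\oplus\fm^0\oplus\fm^+$, with summands of types $(-1,1)$, $(0,0)$, $(1,-1)$. Here $\fm^-$ is the tangent space of $D$ at $x$, and its actions on $\V_x$ and $V_\C$ are the Higgs fields. The elements of $\fm^-$ are the $\xi_u$ with $u\in E^{1,1}_x$, where for $v\in E^{1,1}_x$
\begin{equation}\label{xi}
\begin{aligned}
\xi_u\ell&=u, &\qquad \xi_uv&=-Q(u,v)\,\bar\ell, &\qquad \xi_u\bar\ell&=0,\\
\bar\xi_u\bar\ell&=\bar u, & \bar\xi_uv&=-Q(\bar u,v)\,\ell, & \bar\xi_u\ell&=0 .
\end{aligned}
\end{equation}

We recall the standard description of special subvarieties (see \cite{moonen}). Let $G\subset G_M$ be the Mumford--Tate group of $\V_x$. It is connected and reductive; put $\fg=\operatorname{Lie}(G)_\C$. The orbit $D_G=G(\R)^+x$ is a closed complex submanifold of $D$. At each of its points, $\fg$ and all ideals of $\fg$ are graded, and the tangent space is $\fg^-$. The image of $D_G$ in $M^0$ is the smallest special subvariety containing the image of $x$. Every special subvariety of $M^0$ arises in this way. They are closed irreducible algebraic subvarieties, and there are countably many.

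The following is a special case of Simpson's correspondence for unipotent local monodromies.

\begin{thm}[Simpson \cite{simpson}]\label{simpson}
Let $B$ be a smooth projective curve and $\varphi:B\to M$ a morphism with $B^0=\varphi^{-1}(M^0)\ne\emptyset$. A graded Higgs subbundle of $\varphi^*E$ has degree zero if and only if its restriction to $B^0$ is a flat subbundle.
\end{thm}

\begin{definition}
For $Z\subset M$ of dimension $d\geq 1$ define a graded Higgs subbundle $F_Z\subset E|_Z$ and an integer $\kappa(Z)$ by
\begin{align*}
F_Z&=L\oplus(T_Z\otimes L)\oplus L^{-1}, & \kappa(Z)&=d, &&\text{if } q_Z\neq0,\\
F_Z&=L\oplus(T_Z\otimes L), & \kappa(Z)&=d+1, &&\text{if } q_Z=0 .
\end{align*}
\end{definition}

In both cases
\begin{equation}\label{det}
\det F_Z=L^{\kappa(Z)}\otimes K_Z^{-1}.
\end{equation}

\begin{lemma}\label{types}
If $Z^0$ is special, then $F_Z$ is flat on $Z^0$. Moreover $Z^0$ is of orthogonal type if $q_Z\ne0$, and of unitary type if $q_Z=0$.
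\end{lemma}

\begin{proof}
Write $Z^0$ as the image of $D_G$. By homogeneity, $q_Z$ vanishes at all points of $Z^0$ or at none. So the fibre of $F_Z$ at any $x=[\ell]\in D_G$ is
$$
F=\C\ell+\fg^-\ell+\fg^-\fg^-\ell .
$$
Since $\fg^0\oplus\fg^+$ preserves $\C\ell$, this is the $\fg$-module generated by $\ell$. The fibre at $\gamma x$, for $\gamma\in G(\R)^+$, is therefore $\gamma F=F$. Hence $F_Z$ is flat and $D_G\subset D\cap\PP(F)$.

If $q_Z\neq0$, then $F$ contains $\bar\ell$, which generates $\bar F$. So $F=\bar F$, and the signature of $F$ is $(2,d)$. If $q_Z=0$, then $F$ is isotropic of Hermitian signature $(1,d)$. In both cases $D\cap\PP(F)$ is a connected manifold of dimension $d$. It thus equals its closed $d$-dimensional submanifold $D_G$.
\end{proof}

Now let $C\subset Y\subset M$ with $C^0$ a special curve, and put $d=\dim Y$. Over $C^0$, split the Hodge bundle of type $(0,1)$ of $\V$ as $P\oplus P'$. Here $P$ is the image of the Higgs field along $C$, and $P'$ is its orthogonal complement for the Hodge metric. The tangent bundle of $A_g$ restricts to
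$$
S^2(P\oplus P')=J_2\oplus J_1\oplus J_0,\qquad J_2=S^2P,\quad J_1=P\otimes P',\quad J_0=S^2P' .
$$
In \cite[Sect.~1]{mz} the bundles $P$ and $P'$ are called $\mathcal L^{-1}\otimes\mathcal T$ and $\mathcal U^\vee$. The filtration of $N_{C/Y}$ defined there is given over $C^0$ by
$$
N^0_{C/Y}=(T_Y|_C\cap J_2)/T_C,\qquad N^1_{C/Y}=\bigl(T_Y|_C\cap(J_2\oplus J_1)\bigr)/T_C .
$$
Only the generic ranks $r_j=\rk N^j_{C/Y}$ will matter.

\begin{definition}[{\cite[Def.~1.4]{mz}}]\label{defHHP}
The curve $C\subset Y$ satisfies (HHP) if
$$
\deg N_{C/Y}=\frac{r_0+r_1}{2}\,\deg T_C .
$$
\end{definition}

Call $C$ \emph{null in} $Y$ if $q(T_C,T_Y|_C)=0$ identically.

\begin{proposition}\label{propHHP}
Condition (HHP) is equivalent to
$$
K_Y\cdot C=\begin{cases}(d+1)\,L\cdot C&\text{if $C$ is null in $Y$,}\\ d\,L\cdot C&\text{otherwise.}\end{cases}
$$
\end{proposition}

\begin{proof}
Lemma~\ref{types} and Theorem~\ref{simpson} give $\deg F_C=0$. By \eqref{det} this says $\deg T_C=-\kappa(C)\,L\cdot C$. As $-K_Y\cdot C=\deg T_C+\deg N_{C/Y}$, condition (HHP) reads
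\begin{equation}\label{coefficient}
K_Y\cdot C=\kappa(C)\Bigl(1+\frac{r_0+r_1}{2}\Bigr)L\cdot C .
\end{equation}

To find the ranks, write $C^0$ as the image of $D_G$ and take $x\in D_G$ over a general point. Then $\fg^-$ is spanned by one element $\xi=\xi_u$, with $Q(u,\bar u)=-1$. Put $\eta=[\xi,\bar\xi]\in\fg^0$. Necessarily $[\eta,\xi]=\lambda\xi$ for a scalar $\lambda$. We compute $\operatorname{ad}\eta$ in both representations.

On $\V_x$ we have $\xi^2=0$, so $\lambda\xi=2\xi\bar\xi\xi$. On the part of type $(0,1)$ we have $\eta=\xi\bar\xi$. Hence $\eta$ acts by $\lambda/2$ on the image $P$ of $\xi$. It acts by $0$ on $P'$, because $\bar\xi$ is adjoint to $\xi$ up to sign. So $\operatorname{ad}\eta$ acts on $J_k$ by $k\lambda/2$.

On $V_\C$, formula \eqref{xi} gives $\eta\ell=-\ell$. Hence $[\eta,\xi_v]=\xi_{Rv}$, where
$$
Rv=v+\eta v=v-Q(\bar u,v)\,u+Q(u,v)\,\bar u .
$$
In particular $\lambda u=Ru=2u+Q(u,u)\,\bar u$. There are two cases.

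If $Q(u,u)\neq0$, then $\kappa(C)=1$ and $C$ is not null. Also $\bar u\in\C u$, so $R$ is the identity and $\lambda=1$. Thus $\fm^-\subset J_2$ and $r_0=r_1=d-1$. The coefficient in \eqref{coefficient} is $d$.

If $Q(u,u)=0$, then $\kappa(C)=\lambda=2$. Now $R$ acts by $2$, $1$, $0$ on $\C u$, $\{u,\bar u\}^\perp$, $\C\bar u$ respectively, where $\perp$ refers to $Q$. Identifying $\xi_v$ with $v$, we get
$$
\fm^-\cap J_2=\C u,\qquad \fm^-\cap(J_2\oplus J_1)=u^\perp .
$$
So $r_0=0$, while $r_1=d-1$ if $C$ is null and $r_1=d-2$ otherwise. The coefficient in \eqref{coefficient} is $2+r_1$, as claimed.
\end{proof}

\section{Monodromy along a Hodge generic curve}

A point $y\in Y^0$ is \emph{Hodge generic} if every special subvariety through $y$ contains $Y^0$. The other points lie in countably many proper closed subvarieties of $Y^0$. We need the following general property of polarized integral variations of Hodge structures, which we state for pullbacks of $\V$.

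\begin{thm}[{Deligne \cite[Prop.~7.5]{deligne}, Andr\'e \cite[Thm.~1]{andre}}]\label{andre}
Let $B^0$ be a smooth connected algebraic variety with a morphism to $A_g$. Let $b\in B^0$ be a point where the Mumford--Tate group $G$ of $\V_b$ has maximal dimension. Then the identity component of the Zariski closure of the monodromy group at $b$ is a normal subgroup of $G$.
\end{thm}

\begin{lemma}\label{ideal}
Grade $\fg$ by a point of $D_G$. Let $\fh=\bar\fh$ be an ideal of $\fg$ with $\fh^-\neq0$. Then $\fg^-=\fh^-$ or $\dim\fg^-=2$.
\end{lemma}

\begin{proof}
Since $\fg$ is reductive, $\fg=\fh\oplus\fk$ for an ideal $\fk$ commuting with $\fh$. Suppose $\fk^-\neq0$, and take any non-zero $\xi_u\in\fh^-$ and $\xi_v\in\fk^-$. Applying $\xi_v\bar\xi_u=\bar\xi_u\xi_v$ to $u$ and using \eqref{xi}, we get
$$
Q(u,\bar u)\,v=Q(u,v)\,\bar u .
$$
As $Q(u,\bar u)\neq0$, this means $\C v=\C\bar u$. Since $u$ and $v$ were arbitrary, $\fh^-$ and $\fk^-$ are both lines.
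\end{proof}

\begin{proposition}\label{onecurve}
Let $Y\subset M$ have dimension $d\ge2$. Suppose that some irreducible projective curve $B\subset Y$ passes through a Hodge generic point $y\in Y^0$ and satisfies
$$
K_Y\cdot B=\kappa(Y)\,L\cdot B .
$$
Then $Y^0$ is special.
\end{proposition}

\begin{proof}
Choose $x=[\ell]\in D$ over $y$, with Mumford--Tate group $G$. The image of $D_G$ is a special subvariety of dimension $\dim\fg^-$, and it contains the closed subvariety $Y^0$. So it suffices to show $\dim\fg^-\le d$.

Replace $B$ by its normalization, with a base point over $y$. Let $\Gamma_B\subset\Gamma$ be the monodromy group of $B^0$, let $H$ be the identity component of its Zariski closure, and put $\fh=\operatorname{Lie}(H)_\C$. The Mumford--Tate group of every point of $D_G$ lies in $G$. So Theorem~\ref{andre} applies, and $\fh=\bar\fh$ is an ideal of $\fg$.

We have $\fh^-\neq0$. Otherwise $\fh=\fh^0$, so $H(\R)^+$ fixes $x$, and so does a subgroup of finite index in $\Gamma_B$. As $\Gamma$ acts freely and has no torsion, $\Gamma_B$ is then trivial. Thus $B^0\to M^0$ lifts to the bounded domain $D$ and is constant, which is absurd.

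By \eqref{det} the hypothesis says $\deg F_Y|_B=0$. By Theorem~\ref{simpson} the fibre $F_{Y,y}\subset V_\C$ is stable under $\Gamma_B$, hence under $\fh$. Therefore
$$
\fh^-\ell\subset F_{Y,y}\cap E^{1,1}_x=(T_Y\otimes L)_y ,
$$
and $\dim\fh^-\le d$. Lemma~\ref{ideal} now gives $\dim\fg^-\le\max(d,2)=d$.
\end{proof}

\section{Degrees on connected cycles of special curves}

Let $Y\subset M$ have dimension $d$. As in \cite[Sect.~3]{mz}, let $C_i\subset Y$ be finitely many compactified special curves which satisfy (HHP) and have connected union.

\begin{definition}[{\cite[Def.~3.2]{mz}}]\label{defsmooth}
$Y$ \emph{can be covered by a smoothing of} $\sum a_iC_i$ if this cycle is a member of an irreducible algebraic family of curves in $Y$ whose general members are smooth irreducible curves sweeping out a dense subset of $Y$.
\end{definition}

We consider the following conditions.
\begin{enumerate}
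\item[(a$'$)] $Q$ is non-degenerate on $W_{y_0}$ for some $y_0\in C_1$.
\item[(b)] $q_{C_i}\neq0$ for every $i$.
\item[(c)] $q_Y=0$.
\end{enumerate}
Hypothesis (a) of the introduction implies (a$'$), because $Q$ is definite on $W_{y_0,\R}$. Condition (a$'$) does not refer to a real structure, and $y_0$ may be a cusp.

\begin{lemma}\label{cycle}
Each of {\rm(a$'$)}, {\rm(b)}, {\rm(c)} implies $K_Y\cdot C_i=\kappa(Y)\,L\cdot C_i$ for all $i$. Under {\rm(a$'$)} or {\rm(b)} one has $q_Y\neq0$.
\end{lemma}

\begin{proof}
Under (c) every $C_i$ is null in $Y$, and $\kappa(Y)=d+1$. Under (b) no $C_i$ is null, $q_Y\ne0$, and $\kappa(Y)=d$. In both cases Proposition~\ref{propHHP} gives the claim.

Assume (a$'$). The discriminant of $q_Y$ is a section
$$
\Delta\in H^0\bigl(Y,(K_Y\otimes L^{-d})^{2}\bigr).
$$
Since $Q$ is non-degenerate on $W_{y_0}$, it is non-degenerate on the orthogonal $(T_Y\otimes L)_{y_0}$. Hence $\Delta(y_0)\neq0$, so $q_Y\neq0$ and $\kappa(Y)=d$.

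Suppose that $\Delta$ is non-zero at some point of $C_i$. Then $C_i$ is not null, so $K_Y\cdot C_i=d\,L\cdot C_i$ by Proposition~\ref{propHHP}. Thus $\Delta|_{C_i}$ is a non-zero section of a line bundle of degree zero, and it vanishes nowhere on $C_i$. This applies to $C_1$, then to every curve meeting $C_1$, and by connectedness to all the $C_i$.
\end{proof}

The theorem of the introduction is contained in the following statement.

\begin{thm}\label{main}
Suppose that $Y$ can be covered by a smoothing of $\sum a_iC_i$. Under {\rm(a$'$)} or {\rm(b)}, $Y^0$ is special of orthogonal type. Under {\rm(c)}, $Y^0$ is special of unitary type.
\end{thm}

\begin{proof}
If $d=1$, then $Y^0=C_1^0$ is special. Let $d\geq2$. The smooth irreducible members of the family cover a non-empty Zariski open subset of $Y$. So one of them, say $B$, contains a Hodge generic point of $Y^0$. Intersection numbers are constant in the family, and Lemma~\ref{cycle} gives
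$$
K_Y\cdot B=\sum a_i\,K_Y\cdot C_i=\kappa(Y)\sum a_i\,L\cdot C_i=\kappa(Y)\,L\cdot B .
$$
By Proposition~\ref{onecurve}, $Y^0$ is special. For every $d$ the type is given by Lemma~\ref{types}, since $q_Y\neq0$ under (a$'$) and (b), and $q_Y=0$ under (c).
\end{proof}

\begin{remark}
A variant of (a) and (b) is stated in \cite[Introduction and Rem.~3.7]{mz}. Instead of a smoothing, one assumes that the Zariski closure of the monodromy of $\bigcup C_i^0$, at some base point $y_1$, contains the connected algebraic monodromy group $H$ of $Y^0$. The same argument proves this variant, in case (c) as well.

Indeed, let $d\geq 2$, and let $x$ and $G$ be as in Proposition~\ref{onecurve}. The component through $x$ of the preimage of $Y^0$ in $D$ has generic Mumford--Tate group $G$, so it lies in $D_G$. Grade $\fg$ by a point of this component over $y_1$. With $Y^0$ in place of $B^0$, we see as before that $\fh$ is an ideal of $\fg$ with $\fh^-\neq0$. By Lemma~\ref{cycle} and Theorem~\ref{simpson}, $F_Y$ is flat along every $C_i^0$. Hence $F_{Y,y_1}$ is stable under $\fh$, and $\dim\fh^-\le d$. Lemmas~\ref{ideal} and~\ref{types} finish the proof.
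\end{remark}

\begin{thebibliography}{99}

\bibitem{andre} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

\bibitem{cgt} M. Costantini, D. Greb, C. Tamborini, \emph{Arakelov inequalities and characterization of totally geodesic ball quotients in $\mathcal A_g$}, arXiv:2609.37023.

\bibitem{deligne} P. Deligne, \emph{La conjecture de Weil pour les surfaces K3}, Invent. Math. 15 (1972), 206--226.

\bibitem{mmz} A. Mohajer, S. M\"uller-Stach, K. Zuo, \emph{Special subvarieties in Mumford--Tate varieties}, Doc. Math. 24 (2019), 523--544; arXiv:1410.4654.

\bibitem{movz} M. M\"oller, E. Viehweg, K. Zuo, \emph{Stability of Hodge bundles and a numerical characterization of Shimura varieties}, J. Differential Geom. 92 (2012), 71--151.

\bibitem{moonen} B. Moonen, \emph{Linearity properties of Shimura varieties, I}, J. Algebraic Geom. 7 (1998), 539--567.

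\bibitem{mvz} S. M\"uller-Stach, E. Viehweg, K. Zuo, \emph{Relative proportionality for subvarieties of moduli spaces of K3 and abelian surfaces}, Pure Appl. Math. Q. 5 (2009); arXiv:0801.2834.

\bibitem{mz} S. M\"uller-Stach, K. Zuo, \emph{A characterization of special subvarieties in orthogonal Shimura varieties}, Pure Appl. Math. Q. 7 (2011); arXiv:1008.5301.

\bibitem{mum} D. Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact case}, Invent. Math. 42 (1977), 239--272.

\bibitem{sz} M.-H. Saito, S. Zucker, \emph{Classification of non-rigid families of K3 surfaces and a finiteness theorem of Arakelov type}, Math. Ann. 289 (1991), 1--31.

\bibitem{simpson} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990), 713--770.

\bibitem{vz} E. Viehweg, K. Zuo, \emph{A characterization of certain Shimura curves in the moduli stack of abelian varieties}, J. Differential Geom. 66 (2004), 233--287.

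\bibitem{zarhin} Yu. G. Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. 341 (1983), 193--220.

\end{thebibliography}

\end{document}
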